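\documentclass{amsart}
\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide}

\title[Approximating distances in deformed permutahedra]{How well can distances in deformed permutahedra be approximated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ground}{\mathsf{S}}
\newcommand{\building}{\mathsf{B}}
\newcommand{\hyper}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Defo}{\mathsf{Defo}}
\newcommand{\Mink}{\mathsf{Mink}}
\newcommand{\Remo}{\mathsf{Remo}}
\newcommand{\point}{\mathbf{a}}
\newcommand{\ssm}{\smallsetminus}
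\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
The graph distance between two vertices of a deformed permutahedron of~$\R^n$ (a polymatroid base polytope) is known to be NP-hard to approximate within a logarithmic factor. We show that the true threshold is polynomial. A factor~$n^{1/25}$ is NP-hard for Minkowski sums of explicitly listed faces of the standard simplex with at most four vertices. When the polytope is given by a circuit evaluating its right hand sides, we determine the exponent: it is~$1$ for nestohedra and~$2$ in general. We also exclude constant factors for simple removahedra and, under the unique games conjecture, for graph associahedra. The main construction attaches simplices to pairs of coordinates, as in Pilaud's decomposition of removahedra, and uses them to run a monotone circuit.

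\medskip
\noindent
{\sc keywords.}
Polymatroid, hypergraphic polytope, nestohedron, removahedron, flip distance, hardness of approximation.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{deformed permutahedra}, also called generalized permutahedra or polymatroid base polytopes, are the polytopes of~$\R^n$ whose edges all have a direction of the form~$e_s-e_t$~\cite{Edmonds, Postnikov}. Many flip graphs are graphs of such polytopes, in particular of:
\begin{enumerate}[(i)]
\item \emph{hypergraphic polytopes}, which are the Minkowski sums of faces of the standard simplex;
\item \emph{nestohedra}~\cite{Postnikov, FeichtnerSturmfels}, which are simple and include the \emph{graph associahedra}~\cite{CarrDevadoss}, whose edges are the rotations between the elimination trees of a graph.
\end{enumerate}
Linear optimization on these polytopes is solved by a greedy algorithm, but short paths between their vertices are hard to find. T.~Ito et al.~\cite{Ito} proved that computing distances is NP-hard on graph associahedra. J.~Cardinal and R.~Steiner~\cite{CardinalSteiner} studied approximation. They showed that the problem is APX-hard on hypergraphic polytopes, where it can be approximated within the maximal codegree of the hypergraph. L.~Cunha, I.~Sau, U.~Souza and M.~Valencia-Pabon~\cite{Cunha} then raised the lower bound for hypergraphic polytopes to a logarithmic factor. We know of no stronger bound for any class of deformed permutahedra, and of no general algorithm improving on the trivial factor~$\binom{n}{2}$. The approximability of the problem was thus open between logarithmic and quadratic factors.

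In this note, we show that it is polynomial for hypergraphic polytopes, essentially linear for nestohedra, and essentially quadratic in general. One of our bounds uses the work of V.~Pilaud~\cite{Pilaud} on \emph{removahedra}, the polytopes defined by a subset of the inequalities of the permutahedron. He realizes the nested complex of a building set closed under intersection by a Minkowski sum with one simplex for each pair of elements, supported on the \emph{hull} of this pair. A vertex then records the topmost element of each hull. We read this as a rule of interaction: two elements are exchanged for free as soon as another element of their hull is above them. A similar rule holds in hypergraphic polytopes, where we can make a short path evaluate a monotone circuit.

\section{Preliminaries}

\subsection{Deformed permutahedra and swaps}

Let~$\ground$ be a set of~$n$ elements. We write~$R+s$ for~$R \cup \{s\}$. For~$z : 2^\ground \to \Z$ with~$z(\varnothing)=0$, for~$s \ne t$ and for~$R \subseteq \ground \ssm \{s,t\}$, we set
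\[
\partial_{st} z(R) := z(R+s+t) - z(R+s) - z(R+t) + z(R).
\]

\begin{definition}
The function~$z$ is \emph{supermodular} if all these numbers are non-negative. It then defines the \emph{deformed permutahedron}
\[
\Defo(z) := \Big\{ x \in \R^\ground \;\Big|\; \sum_{s \in \ground} x_s = z(\ground) \text{ and } \sum_{s \in R} x_s \ge z(R) \text{ for all } R \subseteq \ground \Big\}.
\]
\end{definition}

We read linear orders on~$\ground$ from bottom to top, and denote by~$\sigma_{<s}$ the set of elements below~$s$ in~$\sigma$. By~\cite{Edmonds}, the normal fan of~$\Defo(z)$ coarsens the braid fan, and the chamber of~$\sigma$ lies in the normal cone of the vertex~$\point(\sigma)$ with coordinates~$\point(\sigma)_s = z(\sigma_{<s}+s) - z(\sigma_{<s})$. We denote by~$\dist(\sigma,\tau)$ the distance from~$\point(\sigma)$ to~$\point(\tau)$ in the graph of~$\Defo(z)$.

\begin{definition}
A \emph{swap} exchanges two consecutive elements~$s,t$ of an order. It is \emph{visible} if it changes the vertex, that is, if~$\partial_{st}z(R) > 0$ for the set~$R$ of elements below~$s$ and~$t$. Given a sequence of swaps, two elements are \emph{linked} if some visible swap of the sequence exchanges them.
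\end{definition}

\begin{lemma}
\label{lem:swaps}
The distance~$\dist(\sigma,\tau)$ is the minimal number of visible swaps in a sequence of swaps from~$\sigma$ to~$\tau$.
\end{lemma}

\begin{proof}
The normal cone of a vertex is a convex union of chambers, so the corresponding orders are connected by invisible swaps. Two distinct vertices are adjacent if and only if their cones share a facet, which means that a chamber of one is adjacent to a chamber of the other.
\end{proof}

\subsection{Hypergraphs, building sets, and hulls}

The \emph{top} of a non-empty set in an order is its highest element. A swap of~$s$ and~$t$ above~$R$ changes the top of~$X$ if and only if~$\{s,t\} \subseteq X \subseteq R+s+t$.

\begin{definition}
A family~$\hyper$ of non-empty subsets of~$\ground$ \emph{governs}~$z$ if the visible swaps are exactly those which change the top of some member of~$\hyper$.
\end{definition}

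Functions governed by the same family define the same normal fan, and thus the same distances. We will constantly use the following consequence of the definition.
\begin{itemize}
\item[$(\star)$] If the initial top~$u$ of a member of~$\hyper$ is ever replaced, then $u$ is linked with the element which first replaces it. In particular, if~$\{u,u'\} \in \hyper$ and~$u,u'$ are not linked, then they keep their relative position.
\end{itemize}

\begin{example}
Let~$\triangle_X := \conv\{e_s \mid s \in X\}$. The \emph{hypergraphic polytope}~$\Mink(\hyper) := \sum_{X \in \hyper} \triangle_X$ is~$\Defo(z)$, where~$z(R)$ counts the members of~$\hyper$ contained in~$R$~\cite{Postnikov}. This function is governed by~$\hyper$, and~$\point(\sigma)_s$ counts the members with top~$s$.
\end{example}

A \emph{building set}~$\building$ is a family of non-empty subsets of~$\ground$, called \emph{blocks}, which contains~$\ground$, the singletons, and the union of any two intersecting blocks. A \emph{nestohedron} of~$\building$ is a polytope with the normal fan of~$\Mink(\building)$. It is simple~\cite{Postnikov, FeichtnerSturmfels}. The connected vertex sets of a connected graph form a building set, whose nestohedron is the \emph{graph associahedron}.

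The maximal blocks contained in a set~$R$ partition~$R$. Let~$z_\building(R)$ be the sum of~$3^{|K|}$ over these blocks~$K$. The next statement is a form of the exponential realizations of~\cite{Devadoss} and~\cite[Section~3]{Pilaud}.

\begin{lemma}
\label{lem:exponential}
The function~$z_\building$ is supermodular and governed by~$\building$.
\end{lemma}

\begin{proof}
On the subsets of~$R+s+t$, the function~$z_\building$ is the sum of its restrictions to the maximal blocks of~$R+s+t$. Hence~$\partial_{st}z_\building(R) = 0$ if~$s$ and~$t$ lie in different maximal blocks. If both lie in the maximal block~$K$, then~$\partial_{st}z_\building(R) \ge 3^{|K|} - 2 \cdot 3^{|K|-1} > 0$, since~$0 \le z_\building(A) \le 3^{|A|}$ for all~$A$.
\end{proof}

When any two blocks meet in a block or not at all, $\building$ is \emph{closed under intersection}. The \emph{hull}~$\pi(s,t)$ is then the smallest block containing~$s$ and~$t$. Let~$\Remo(\building)$ be the \emph{removahedron} defined by~$\sum_{s \in B} x_s \ge \binom{|B|+1}{2}$ for~$B \in \building$, with equality for~$B = \ground$.

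\begin{theorem}[{\cite[Section~4]{Pilaud}}]
\label{theo:Pilaud}
If~$\building$ is closed under intersection, then~$\Remo(\building)$ is a nestohedron of~$\building$, and it is the sum of the simplices~$\triangle_{\pi(s,t)}$ over all unordered pairs~$s,t \in \ground$, equal or not.
\end{theorem}

Such a removahedron is thus described by quadratically many hulls, and a swap of~$s$ and~$t$ is visible exactly when no element of~$\pi(s,t)$ is above both.

\subsection{Results}

The \emph{distance problem} asks for~$\dist(\sigma,\tau)$, given two orders and a description of the polytope. The factor~$\binom{n}{2}$ is always achievable: if~$\point(\sigma) \ne \point(\tau)$, swap each inverted pair once. One can do better when~$z$ is governed by a family.

\begin{lemma}
\label{lem:upper}
The distance can be approximated within~$4n$ in polynomial time on~$\Mink(\hyper)$ given the list~$\hyper$, and on~$\Defo(z_\building)$ given an evaluation oracle for~$z_\building$.
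\end{lemma}

\begin{proof}
Let~$D$ be the set of elements which are the top of some member of the governing family in exactly one of~$\sigma$ and~$\tau$. Each of them takes part in a visible swap of any sequence from~$\sigma$ to~$\tau$, so~$|D| \le 2\dist(\sigma,\tau)$. Move~$D$ to the top of~$\sigma$ and to the top of~$\tau$, in a common order, with at most~$n|D|$ swaps each time. The two resulting orders agree on all tops, because a member disjoint from~$D$ has the same top in~$\sigma$ and~$\tau$. We obtain a path of length at most~$2n|D|$.

The set~$D$ is read directly from a list~$\hyper$. For a building set, $s \in D$ if and only if the maximal blocks containing~$s$ in~$\sigma_{<s}+s$ and in~$\tau_{<s}+s$ differ. An element~$t \in \sigma_{<s}$ belongs to the former if and only if~$\partial_{st}z_\building(\sigma_{<s} \ssm \{t\}) > 0$, and similarly for~$\tau$.
\end{proof}

Our main result concerns the explicit input model of~\cite{CardinalSteiner, Cunha}.

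\begin{theorem}
\label{theo:hypergraphs}
It is NP-hard to approximate the distance on~$\Mink(\hyper)$ within a factor~$n^{1/25}$, even if~$\hyper$ is listed explicitly and its members have at most four elements.
\end{theorem}

The polytopes used in its proof need not be simple. For nestohedra we prove the following bounds, the first of which is optimal up to~$\varepsilon$ by Lemma~\ref{lem:upper}.

\begin{theorem}
\label{theo:nestohedra}
It is NP-hard to approximate the distance
\begin{enumerate}[(i)]
\item within~$n^{1-\varepsilon}$, for any~$\varepsilon > 0$, on the nestohedra~$\Defo(z_\building)$ given by a Boolean circuit for~$z_\building$;
\item within~$c \log n$, for some~$c > 0$, on the removahedra of building sets closed under intersection, given by their hulls;
\item within~$1+c$, for some~$c > 0$, on graph associahedra given by their graph. Under the unique games conjecture, this holds for every~$c > 0$.
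\end{enumerate}
\end{theorem}

Finally, the trivial algorithm is essentially optimal in general.

\begin{theorem}
\label{theo:general}
For any~$\varepsilon > 0$, it is NP-hard to approximate the distance within~$n^{2-\varepsilon}$ on the deformed permutahedra~$\Defo(z)$ given by a Boolean circuit for~$z$.
\end{theorem}

The proofs are organized as follows:
\begin{enumerate}[(i)]
\item In Section~\ref{sec:circuits}, we prescribe hulls of pairs freely, without asking them to come from a building set, in order to simulate a monotone circuit.
\item In Section~\ref{sec:nestohedra}, we follow the tops of hulls and blocks in three families of building sets. Shortening a path by lifting a separator, and replacing a vertex by many copies, are ideas already used for graph associahedra in~\cite{Ito}.
\item In Section~\ref{sec:general}, we construct a supermodular function directly, since Lemma~\ref{lem:upper} shows that hulls cannot give a superlinear gap.
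\end{enumerate}
We do not determine the optimal exponent in Theorem~\ref{theo:hypergraphs}, nor the optimal factors in Theorem~\ref{theo:nestohedra}\,(ii) and~(iii). We claim nothing about polytopes given by a list of their facets.

Several reductions start from the NP-complete problem \emph{1-in-3 SAT}~\cite{Schaefer}: given a set of triples in~$[k]$, decide whether there is a \emph{solution}~$y \in \{0,1\}^k$ with exactly one~$1$ on each triple. We may assume that~$k$ is large.

\section{Hulls of pairs and monotone circuits}
\label{sec:circuits}

A \emph{monotone circuit} is a sequence of~$N$ \emph{nodes}, each of which is an \emph{input} or a \emph{gate}. A gate is a conjunction of at most two \emph{clauses}, and a clause is a disjunction of at most two earlier nodes. Empty conjunctions are true and empty disjunctions are false. One node~$o$ is the output. A set of inputs is \emph{accepted} if setting exactly these inputs to true makes~$o$ true. We denote by~$\opt$ the minimal size of an accepted set, possibly infinite.

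Approximating~$\opt$ is NP-hard within~$2^{(\log N)^{1-o(1)}}$, see~\cite{ABMP, DinurSafra}. We need a polynomial gap, for which we know no reference. Its proof is postponed to Section~\ref{subsec:gap}.

\begin{proposition}
\label{prop:gap}
From an instance of 1-in-3 SAT on~$[k]$ and an integer~$h \ge 1$, one can compute, in time polynomial in~$k$ and~$h$, a monotone circuit with~$N = O(k^{17}h^8)$ nodes and an integer~$1 \le w \le N/h$ such that~$\opt \le w$ if there is a solution, and~$\opt \ge hw$ otherwise.
\end{proposition}

\subsection{Running a circuit in a Minkowski sum}

Fix a monotone circuit with~$N$ nodes, and set~$K := 4N$ and~$L := 8N^2$. The ground set consists of:
\begin{itemize}
\item $L$ \emph{movers}~$g_1, \dots, g_L$ for each node~$g$;
\item a \emph{wall} of~$K$ elements for each input;
\item for each gate, a \emph{wall}~$c_1, \dots, c_L$ for each of its clauses~$c$;
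\item two sets~$A_j$ and~$B_j$ of~$K$ elements for each~$j \in [L]$.
\end{itemize}
Thus~$n = O(N^3)$. The elements other than the movers are called \emph{posts}. From bottom to top, the order~$\sigma$ lists the movers, then the walls following the sequence of nodes, and then~$A_1, B_1, \dots, A_L, B_L$. The order~$\tau$ is obtained by exchanging~$A_j$ with~$B_j$ for all~$j$. Let~$\hyper$ consist of the following hulls:
\begin{enumerate}[(H1)]
\item $\pi(u,u') := \{u,u'\}$ for any two posts with the same relative position in~$\sigma$ and~$\tau$;
\item $\pi(x_i,u) := \{x_i,u\}$ for each input~$x$, each~$i \in [L]$ and each~$u$ in the wall of~$x$;
\item $\pi(g_i,c_j) := \{g_i,c_j\} \cup \{a_j \mid a \in c\}$ for each clause~$c$ of a gate~$g$ and all~$i,j \in [L]$;
\item $\pi(u,u') := \{u,u',o_j\}$ for~$j \in [L]$, $u \in A_j$ and~$u' \in B_j$.
\end{enumerate}
The point of~(H3) is that the movers of a node~$a \in c$ get above the wall of~$c$ with only~$L$ visible swaps against it, after which all~$L^2$ swaps between this wall and the movers of~$g$ are invisible.

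\begin{lemma}
\label{lem:complete}
In~$\Mink(\hyper)$, we have~$\dist(\sigma,\tau) \le 2KL(\opt+3)$.
\end{lemma}

\begin{proof}
Let~$I$ be an accepted set, and consider the nodes which are true under~$I$, in their order. Lift their movers one at a time, placing each just above the highest post, and so below the movers already lifted.

When~$g_i$ passes another mover, the swap is invisible, because every hull contains a post and all posts are higher. When~$g_i$ passes a post, the swap can only be visible because of a hull containing both. If~$g$ is an input, the hulls~(H2) account for~$K$ swaps. The hulls~$\pi(g_i,c_j)$ account for none, because~$c$ contains a true node~$a$ and~$a_j$ is already lifted. The other hulls~(H3) containing~$g_i$ account for at most one swap, with~$c_i$, for each clause~$c$ containing~$g$. If~$g = o$, the hulls~(H4) account for at most~$2K$ swaps. Nodes occur at most~$4N$ times in clauses altogether, so the total is at most
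\[
L(K|I| + 4N + 2K) = KL(|I|+3).
\]
Now~$o_j$ is above all posts, so that~$A_j$ and~$B_j$ are exchanged by invisible swaps. The order obtained is the one that the same lifts produce from~$\tau$.
\end{proof}

\begin{lemma}
\label{lem:sound}
In~$\Mink(\hyper)$, we have~$\dist(\sigma,\tau) \ge KL\min(\opt,N)/4$.
\end{lemma}

\begin{proof}
Consider a sequence from~$\sigma$ to~$\tau$ with~$d < KLN/4$ visible swaps. There are at most~$d$ linked pairs, and our parameters give~$d < L^2/8$ and~$d < K^2L/2$.

Call a node~$g$ \emph{active} if there are a set~$J \subseteq [L]$ with~$|J| \ge L/4$ and distinct posts~$u_i$ for~$i \in J$, initially above all walls of~$g$, such that each~$g_i$ is above~$u_i$ at some time. By~(H1) and~$(\star)$, for any~$i \in J$ and any~$u$ in a wall of~$g$,
\begin{equation}
\label{eq:alternative}
\text{either $u$ is linked with $u_i$, or $g_i$ is above $u$ at some time.}
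\end{equation}

\emph{The output is active.} If~$o_j$ stays below all of~$A_j \cup B_j$, then~(H4) and~$(\star)$ show that all~$K^2$ pairs of~$A_j \times B_j$ are linked. This happens for fewer than~$L/2$ indices~$j$. For every other~$j$, choose~$u_j \in A_j \cup B_j$ which is below~$o_j$ at some time.

\emph{Every clause~$c$ of an active gate~$g$ contains an active node.} Let~$J'$ be the set of indices~$j$ such that, for some~$a \in c$, the mover~$a_j$ is above~$c_j$ at some time. Take~$i \in J$ and~$j \notin J'$. If~$g_i$ is ever above~$c_j$, then the top~$c_j$ of~$\pi(g_i,c_j)$ is replaced, and only~$g_i$ can replace it. By~\eqref{eq:alternative}, $c_j$ is therefore linked with~$u_i$ or with~$g_i$. These pairs are distinct for distinct~$(i,j)$, so~$(L-|J'|)L/4 \le d$ and~$|J'| > L/2$. As~$c$ has at most two nodes, one node~$a \in c$ is responsible for at least~$L/4$ indices of~$J'$. The posts~$c_j$ start above the walls of~$a$, so~$a$ is active.

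Let~$I$ be the set of active inputs. By induction, all active nodes are true under~$I$, so~$I$ is accepted. For~$x \in I$, by~\eqref{eq:alternative} and~(H2), each~$u$ in the wall of~$x$ is linked with~$u_i$ or with~$x_i$ for each~$i \in J$. This gives at least~$KL/4$ linked pairs whose initially lowest post is in the wall of~$x$. Hence~$d \ge KL|I|/4 \ge KL\opt/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hypergraphs}]
Apply the construction to the circuit of Proposition~\ref{prop:gap} with~$h := k^{52}$. The distance is at most~$8KLw$ if there is a solution, and at least~$KLhw/4$ otherwise. The ratio is~$h/32$. Since~$n = O(k^{51}h^{24}) = O(h^{25-1/52})$, it exceeds~$n^{1/25}$ for large~$k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}
\label{subsec:gap}

An accepted set will have to contain the Reed--Solomon encodings of all prefixes of a solution. A small set contains few such encodings, and the circuit recovers them one bit at a time. We borrow three ideas: creating the gap from a bound on the size of a list, as C.~Umans does with dispersers~\cite{Umans}; taking a conjunction over hash functions, as D.~Marx does in the parameterized setting~\cite{Marx}; and naming a polynomial of a list by its value at one point~\cite{STV}.

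\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Set~$\ell := 2kh$, choose a prime~$q$ with~$k^2\ell^2 \le q \le 2k^2\ell^2$, and set~$w := kq$. Let~$\Lambda_0$ be the set of the~$q$ vectors~$(1,r,\dots,r^{k-1})$ for~$r \in \F_q$. Let~$\Lambda$ consist of~$\Lambda_0$ and of the characteristic vectors~$\chi^T$ of the triples~$T$. For~$\lambda \in \Lambda$ and~$y \in \{0,1\}^j$ with~$j \le k$, write~$\lambda(y) := \sum_{i \le j} \lambda_i y_i \in \F_q$. Two distinct words of~$\{0,1\}^j$ have the same value on fewer than~$k$ vectors of~$\Lambda_0$, since their difference gives a non-zero polynomial of degree less than~$k$.

The inputs are the symbols~$[j,\lambda,a]$ for~$j \in [k]$, $\lambda \in \Lambda_0$ and~$a \in \F_q$. For~$\rho \in \Lambda_0$, $\lambda \in \Lambda$ and~$\alpha, a \in \F_q$, let~$G_0(\rho,\alpha;\lambda,a)$ be true exactly when~$\alpha = a = 0$. For~$j \in [k]$ and~$b \in \{0,1\}$, define
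\begin{align*}
E_j(\rho,\alpha,b) & := \bigwedge_{\mu \in \Lambda_0} \; \bigvee_{a \in \F_q} \Big( G_{j-1}(\rho,\alpha;\mu,a) \wedge [j,\mu,a+b\mu_j] \Big), \\
G_j(\rho,\alpha;\lambda,a) & := \bigvee_{b \in \{0,1\}} \Big( E_j(\rho,\alpha-b\rho_j,b) \wedge G_{j-1}(\rho,\alpha-b\rho_j;\lambda,a-b\lambda_j) \Big), \\
o & := \bigwedge_{\rho \in \Lambda_0} \; \bigvee_{\alpha \in \F_q} \; \bigwedge_T G_k(\rho,\alpha;\chi^T,1).
\end{align*}
There are at most~$k^3 \le q$ triples. With binary conjunctions and disjunctions, the circuit thus has~$N = O(kq^4) = O(k^{17}h^8)$ nodes. Moreover~$N \ge kq^2 \ge hw$.

Fix a set~$I$ of inputs. Let~$Y_j$ be the set of words~$y \in \{0,1\}^j$ such that~$[i,\mu,\mu(y_1 \dots y_i)] \in I$ for all~$1 \le i \le j$ and~$\mu \in \Lambda_0$. We claim that:
\begin{enumerate}[(a)]
\item if~$y \in Y_j$, then~$G_j(\rho,\rho(y);\lambda,\lambda(y))$ is true for all~$\rho$ and~$\lambda$;
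\item if~$\rho$ is injective on each of~$Y_1, \dots, Y_k$ and~$G_j(\rho,\alpha;\lambda,a)$ is true, then some~$y \in Y_j$ satisfies~$\rho(y) = \alpha$ and~$\lambda(y) = a$.
\end{enumerate}
Both hold for~$j = 0$, where~$Y_0$ consists of the empty word, and we proceed by induction. For~(a), write~$y = y'b$ and choose~$a = \mu(y')$ in the disjunctions defining~$E_j(\rho,\rho(y'),b)$.

For~(b), let~$b$ make the disjunction defining~$G_j$ true, and set~$\alpha' := \alpha-b\rho_j$. By induction, some~$y' \in Y_{j-1}$ satisfies~$\rho(y') = \alpha'$ and~$\lambda(y') = a-b\lambda_j$. Since~$E_j(\rho,\alpha',b)$ is true, induction also gives, for each~$\mu \in \Lambda_0$, a word~$y^\mu \in Y_{j-1}$ with~$\rho(y^\mu) = \alpha'$ and~$[j,\mu,\mu(y^\mu)+b\mu_j] \in I$. Injectivity forces~$y^\mu = y'$ for all~$\mu$. Hence~$y'b \in Y_j$, which proves~(b).

If~$y$ is a solution, let~$I$ consist of the~$w$ inputs~$[j,\mu,\mu(y_1 \dots y_j)]$. It is accepted by~(a).

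Conversely, assume that~$I$ is accepted and that~$|I| < hw = \ell q/2$. Any~$\ell$ words of~$Y_j$ would give at least~$\ell q - \binom{\ell}{2}k \ge \ell q/2$ inputs of~$I$, so~$|Y_j| < \ell$ for all~$j$. At most~$k^2\binom{\ell}{2} < q$ vectors of~$\Lambda_0$ therefore fail to be injective on some~$Y_j$, and we choose~$\rho$ among the others. As~$o$ is true, (b) provides a value~$\alpha$ and, for each triple~$T$, a word~$y^T \in Y_k$ with~$\rho(y^T) = \alpha$ and~$\chi^T(y^T) = 1$. These words all coincide by injectivity. Since~$q > 3$, this common word is a solution.
\end{proof}

\section{Nestohedra}
\label{sec:nestohedra}

We now prove the three parts of Theorem~\ref{theo:nestohedra}. In each of them, $d$ denotes~$\dist(\sigma,\tau)$, and linked pairs refer to a sequence from~$\sigma$ to~$\tau$ with~$d$ visible swaps.

\subsection{Arbitrary building sets}

Let~$X$ have~$p$ elements, and let~$\cA \subseteq 2^X$ be closed under taking supersets, with~$\varnothing \notin \cA$ and~$X \in \cA$. Let~$\opt$ be the minimal size of a member of~$\cA$. Set~$\ground := X \sqcup W$ with~$|W| = 2p$. The blocks of~$\building$ are the singletons, the non-empty subsets of~$X$, and the sets~$B$ which meet~$W$ and satisfy~$X \ssm B \notin \cA$. This is a building set, since every superset of a block of the last kind is a block.

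If a non-empty set~$R$ is not a block, its maximal blocks are the singletons of~$R \cap W$ and, if non-empty, the set~$R \cap X$. Hence~$z_\building$ is evaluated with one membership test in~$\cA$. Let~$\sigma$ put~$X$ below~$W$, and let~$\tau$ be obtained by reversing~$W$.

\begin{lemma}
\label{lem:monotone}
In~$\Defo(z_\building)$, we have~$p \opt \le d \le 6p \opt$.
\end{lemma}

\begin{proof}
Lift a set~$I \in \cA$ to the top with at most~$3p|I|$ swaps. Every block with two elements of~$W$ meets~$I$, so~$W$ can now be reversed by invisible swaps. Lowering~$I$ gives the upper bound.

Split~$W$ into its lower and upper halves in~$\sigma$. For~$u$ in the upper half, let~$I_u$ be the set of elements of~$X$ linked with~$u$. Suppose that~$I_u \notin \cA$. For each~$u'$ in the lower half, $\{u,u'\} \cup (X \ssm I_u)$ is then a block, with top~$u$ in~$\sigma$ and~$u'$ in~$\tau$. By~$(\star)$, $u$ is linked with~$u'$. So~$u$ is linked with at least~$\opt$ elements of~$X$, or with all~$p \ge \opt$ elements of the lower half. Summing over~$u$ gives the lower bound.
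\end{proof}

To obtain a nearly linear gap, we follow~\cite{Umans} and replace the code of Section~\ref{subsec:gap} by an expander.

\begin{theorem}[{\cite{GUV}}]
\label{theo:GUV}
Fix~$\varepsilon > 0$. For all~$k$ and~$2 \le \ell \le 2^k$, there is a bipartite graph with left side~$\{0,1\}^k$, left degree~$D = O(k^{2+2/\varepsilon})$ and right side~$[M]$ with~$M \le D^2\ell^{1+\varepsilon}$, in which any~$j \le \ell$ left vertices have at least~$jD/2$ neighbors. Neighborhoods are computable in time polynomial in~$k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theo:nestohedra}\,(i)]
Fix~$0 < \varepsilon < 1$ and an instance of 1-in-3 SAT on~$[k]$. Let~$\ell := k^a$ for a constant~$a$ chosen below, and~$X := [k] \times [M]$. For a word~$y$ of length at most~$k$, let~$\Gamma(y)$ be the neighborhood of~$y$ padded with zeros. For~$I \subseteq X$, let~$Y_j$ be the set of words~$y \in \{0,1\}^j$ with~$\{i\} \times \Gamma(y_1 \dots y_i) \subseteq I$ for all~$1 \le i \le j$. Put~$I$ in~$\cA$ if~$|I| \ge \ell/2$ or if~$Y_k$ contains a solution.

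This family is closed under supersets, avoids~$\varnothing$, and contains~$X$ because~$M \ge \ell/2$. If~$|I| < \ell/2$, expansion gives~$|Y_j| < \ell$ for all~$j$, and~$Y_j$ is computed from~$Y_{j-1}$ by trying both extensions of each word. So membership in~$\cA$ is decided in polynomial time, and we can build a circuit for~$z_\building$.

We have~$\opt \le kD$ if there is a solution, and~$\opt \ge \ell/2$ otherwise. Lemma~\ref{lem:monotone} gives a gap of~$\ell/(12kD)$ between the distances. On the other hand, $n = 3kM$ gives~$n^{1-\varepsilon} \le 3kD^2\ell^{1-\varepsilon^2}$. It suffices to choose~$a$ so that~$\ell^{\varepsilon^2} > 36k^2D^3$.
\end{proof}

\subsection{Removahedra}

Let~$C_1, \dots, C_m$ be non-empty subsets of a set~$X$ of size~$p$, and let~$\opt$ be the minimal size of a subset of~$X$ meeting all of them. It is NP-hard to approximate~$\opt$ within~$c\log(p+m)$ for some~$c > 0$~\cite{RazSafra}.

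Set~$L := 4mp$ and~$M := 2mL$. Let~$\ground := X \sqcup W \sqcup U_1 \sqcup \dots \sqcup U_m$ with~$|W| = M$ and~$|U_i| = 2L$, so that~$n \le 3M$. Define~${\downarrow}s := C_i + s$ for~$s \in U_i$, and~${\downarrow}s := \{s\}$ for~$s \in X \cup W$. Let~$\building$ consist of the singletons and of the non-empty sets which contain~${\downarrow}s$ whenever they contain~$s$. This is a building set closed under intersection, with hulls~$\pi(s,t) = {\downarrow}s \cup {\downarrow}t$ for~$s \ne t$. Theorem~\ref{theo:Pilaud} thus applies. Let~$\sigma$ list~$X, W, U_1, \dots, U_m$ from bottom to top, and let~$\tau$ be obtained by reversing each~$U_i$. As~$n = O(m^2p)$, the next lemma proves Theorem~\ref{theo:nestohedra}\,(ii).

\begin{lemma}
In~$\Remo(\building)$, we have~$M\opt \le d \le 6M\opt$.
\end{lemma}

\begin{proof}
The hull of two elements of~$U_i$ contains~$C_i$. After lifting to the top a set which meets all~$C_i$, we can therefore reverse each~$U_i$ by invisible swaps. This gives~$d \le 2n\opt$.

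For the lower bound, we may assume that~$d < Mp = L^2/2$. Call~$u \in U_i$ \emph{passed} if some element of~$C_i$ is above~$u$ at some time. If~$u$ starts in the upper half of~$U_i$ and is not passed, then~$(\star)$ applied to~$\pi(u,u')$ shows that~$u$ is linked with all~$L$ elements~$u'$ of the lower half. Hence each~$U_i$ has at least~$L/2$ passed elements.

Fix~$v \in W$, and suppose that~$v$ is linked with no element of some~$C_i$. As~$\pi(x,v) = \{x,v\}$ for~$x \in X$, the element~$v$ stays above all of~$C_i$. For any passed~$u \in U_i$, the top~$u$ of~$\pi(u,v) = C_i+u+v$ is replaced at some time, and only~$v$ can replace it. So~$v$ is linked with at least~$L/2 \ge p \ge \opt$ elements of~$U_i$. If there is no such~$C_i$, then~$v$ is linked with at least~$\opt$ elements of~$X$. Summing over~$v \in W$ concludes the proof.
\end{proof}

\subsection{Graph associahedra}

An instance of \emph{multicut} is a connected multigraph~$(V,E)$ with~$m \ge 1$ pairs~$s_i \ne t_i$ of vertices. Let~$\opt$ be the minimal number of edges whose removal separates every pair. Approximating~$\opt$ is NP-hard within some constant larger than~$1$~\cite{DJPSY}, and within every constant under the unique games conjecture~\cite{CKKRS}.

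Fix an integer~$h \ge 2$, and set
\[
L := 2h(h+1)(|V|+2m)|E|, \qquad Q := (|V|+2m)L, \qquad M := hQ.
\]
The graph~$G$ has \emph{upper sets}~$K_v$ for~$v \in V$ and~$A_i, B_i$ for~$i \in [m]$, each of size~$L$. Join~$A_i$ completely to~$K_{s_i}$, and~$B_i$ completely to~$K_{t_i}$. For each edge~$e = uv$, add a vertex~$x_e$ adjacent to all of~$K_u \cup K_v$, and attach to~$x_e$ a set~$D_e$ of~$M$ leaves. From bottom to top, $\sigma$ lists the vertices~$x_e$, the sets~$D_e$, the sets~$K_v$, and~$A_1, B_1, \dots, A_m, B_m$. The order~$\tau$ exchanges~$A_i$ with~$B_i$ for all~$i$. As~$h$ is arbitrary, the next lemma proves Theorem~\ref{theo:nestohedra}\,(iii).

\begin{lemma}
In the graph associahedron of~$G$, we have~$2M(1-1/h)\opt \le d \le 2M(1+1/h)\opt$.
\end{lemma}

\begin{proof}
For each edge~$e$ of an optimal multicut, lift~$x_e$ just above the upper sets. Removing the upper sets from~$G$ leaves the stars~$D_e+x_e$ as components, so each lift has at most~$M+Q$ visible swaps. The lifted vertices separate~$A_i$ from~$B_i$, which can now be exchanged by invisible swaps. Lowering them again gives the upper bound. In particular~$d \le 2(h+1)Q|E| = L^2/h$.

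Choose representatives~$k_v \in K_v$, $a_i \in A_i$, $b_i \in B_i$ and~$y_e \in D_e$ uniformly and independently. With probability at least~$1-d/L^2 \ge 1-1/h$, no two representatives of upper sets are linked. Let~$F$ be the set of edges~$e$ such that~$y_e$ takes part in at least two visible swaps with vertices outside~$\bigcup_{e'} D_{e'}$. The expected size of~$F$ is at most~$d/(2M)$.

Consider~$e = uv \notin F$. The block~$\{x_e,y_e\}$ has top~$y_e$ in both~$\sigma$ and~$\tau$, so its top cannot change without changing twice. Hence~$x_e$ stays below~$y_e$. The top of the block~$\{x_e,y_e,k_u\}$ is then always~$y_e$ or~$k_u$, and for the same reason it remains~$k_u$. Thus~$x_e$ stays below~$k_u$.

Suppose that a path from~$s_i$ to~$t_i$ avoids~$F$. The vertices~$a_i$ and~$b_i$, together with the vertices~$k_v$ and~$x_e$ along this path, form a block. Its top changes from~$b_i$ to~$a_i$ and is never some~$x_e$, so two representatives of upper sets are linked. Therefore~$F$ is a multicut with probability at least~$1-1/h$, and~$(1-1/h)\opt \le d/(2M)$.
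\end{proof}

\section{Arbitrary deformed permutahedra}
\label{sec:general}

With hulls, putting more elements above a pair can only help to make its swap invisible. To prove Theorem~\ref{theo:general}, we construct a function for which this monotonicity fails.

Given an instance of 1-in-3 SAT on~$[k]$, let~$X_0 := [k] \times \{0,1\}$. A \emph{witness} is a set~$\{(i,y_i) \mid i \in [k]\}$, where~$y$ is a solution. Let~$X := X_0 + a + b$ for two new elements~$a$ and~$b$. For~$Q \subseteq X$, set~$Q_0 := Q \cap X_0$. Define~$\gamma(Q) := 0$ if~$k-1 \le |Q_0| \le k+1$ and~$Q_0$ contains or is contained in a witness, and~$\gamma(Q) := 1$ otherwise. This value is computable in polynomial time. With~$\xi := 1$ if~$a \in Q$ and~$\xi := 0$ otherwise, define~$\alpha(Q)$ by the middle row of the following table.
\[
\begin{array}{c|ccccc}
|Q_0| & \le k-2 & k-1 & k & k+1 & \ge k+2 \\ \hline
\alpha & -2 & \xi-1 & (\xi-1)\gamma & \xi-\gamma & 1 \\
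\alpha+\gamma & -1 & \xi-1+\gamma & \xi\gamma & \xi & 2
\end{array}
\]
Define~$\beta(Q)$ in the same way, with~$b$ in place of~$a$. Let~$\ground := X \sqcup A \sqcup B$ with~$|A| = |B| = M$. For~$R \subseteq \ground$, with~$Q := R \cap X$, $i := |R \cap A|$ and~$j := |R \cap B|$, set
\[
z(R) := M i \, \alpha(Q) + M j \, \beta(Q) + ij \, \gamma(Q) + 20M^2 \binom{|Q|}{2}.
\]

\begin{lemma}
The function~$z$ is supermodular.
\end{lemma}

\begin{proof}
We first check that~$\alpha$ and~$\alpha+\gamma$ are non-decreasing in~$Q$. All entries of the table are non-decreasing in~$\xi$. When an element is added to~$Q_0$, all comparisons are immediate except two: that of~$\alpha+\gamma$ from size~$k-1$ to size~$k$ when~$\xi = 1$, and that of~$\alpha$ from size~$k$ to size~$k+1$ when~$\xi = 0$. Both hold because~$\gamma$ vanishes on the two sets compared whenever it vanishes on the one of size~$k$. The same applies to~$\beta$ and~$\beta+\gamma$.

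Adding an element of~$A$ to~$R$ increases~$z$ by
\begin{equation}
\label{eq:increment}
M\alpha(Q) + j\gamma(Q) = (M-j)\,\alpha(Q) + j\,(\alpha+\gamma)(Q).
\end{equation}
This is independent of~$i$, and non-decreasing in~$j$ and in~$Q$. Hence~$\partial_{st}z \ge 0$ for~$s \in A$, and symmetrically for~$s \in B$. For~$s,t \in X$, the last term of~$z$ contributes~$20M^2$ to~$\partial_{st}z$. This suffices, as the sum of the other three terms of~$z$ has absolute value at most~$5M^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
For a $k$-subset~$P$ of~$X_0$, an order has \emph{type}~$(P,A)$ if it lists~$P+a$, $A$, $B$ and the rest of~$X$, from bottom to top. It has \emph{type}~$(P,B)$ if it lists~$P+b$, $B$, $A$ and the rest of~$X$. Fix any~$P$, and orders~$\sigma$ of type~$(P,A)$ and~$\tau$ of type~$(P,B)$.

If there is no witness, then~$\gamma = 1$ everywhere. All swaps between~$A$ and~$B$ are then visible, so~$\dist(\sigma,\tau) \ge M^2$.

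Assume now that there is a witness. Swaps inside~$A$ or inside~$B$ are always invisible. From an order of type~$(P',A)$, we can trade any~$x \in P'$ for any~$x' \in X_0 \ssm P'$ with~$O(k)$ visible swaps. Indeed, bring~$x$ just below~$A$ and~$x'$ just above~$B$, and perform
\[
x\,A\,B\,x' \;\to\; A\,x\,B\,x' \;\to\; A\,x\,x'\,B \;\to\; A\,x'\,x\,B \;\to\; x'\,A\,x\,B \;\to\; x'\,A\,B\,x.
\]
The swaps involving~$A$ are invisible by~\eqref{eq:increment}, since~$j = 0$ and~$\alpha(Q) = 0$ when~$a \in Q$ and~$|Q_0| \in \{k-1,k\}$. Those involving~$B$ are invisible since~$i = M$ and~$(\beta+\gamma)(Q) = 0$ when~$b \notin Q$ and~$|Q_0| \in \{k,k+1\}$.

With~$O(k^2)$ visible swaps, we thus reach an order of type~$(P^*,A)$, where~$P^*$ is a witness, in which~$a\,A\,B\,b$ are consecutive. When~$Q_0 = P^*$, the three functions~$\alpha,\beta,\gamma$ vanish, wherever~$a$ and~$b$ are. We can therefore rearrange~$a\,A\,B\,b$ into~$b\,B\,A\,a$ with at most one visible swap. By symmetry, $O(k^2)$ further visible swaps lead to~$\tau$. Hence~$\dist(\sigma,\tau) = O(k^2)$.

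The gap is~$\Omega(M^2/k^2)$ while~$n = 2M+2k+2$. It exceeds~$n^{2-\varepsilon}$ when~$M$ is a sufficiently large fixed power of~$k$.
\end{proof}

\begin{remark}
The same proof works with any family of $k$-subsets of~$X_0$ as witnesses, and a value of~$z$ depends on the status of at most~$k+1$ such subsets. A deterministic algorithm using~$z$ as an oracle therefore needs at least~$\binom{2k}{k}/(k+1)$ queries to distinguish no witness from a single one. Taking~$k$ of order~$\log^2 n$, no such algorithm with polynomially many queries achieves a factor~$o(n^2/\log^4 n)$. This bound requires no complexity assumption.
\end{remark}

\end{document}
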